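\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\diam}{diam}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\dcw}{d_{\mathrm{cw}}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{The conformal walk dimension of $p$-energies on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
A symmetric diffusion with sub-Gaussian heat kernel bounds can be made almost
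Gaussian, without changing its energy, by a quasisymmetric change of the metric
and a change of the measure. This was shown by Kajino and Murugan.
We solve the corresponding problem for nonlinear energies: the conformal walk
dimension of a strongly local $p$-energy, $1\le p<\infty$, is either $p$ or
$\infty$. We also characterize when it is finite.
In particular, it equals $p$ on the Sierpi\'nski carpet for all $1<p<\infty$.
The proof uses neither harmonic functions nor any regularity theory, and covers
both bounded and unbounded spaces.}

\medskip
\noindent{\small \emph{Key words and phrases}:
Capacity, conformal walk dimension, doubling measure, metric space, $p$-energy,
Poincar\'e inequality, quasisymmetric mapping, Sierpi\'nski carpet.}

\medskip
\noindent{\small \emph{Mathematics Subject Classification} (2020):
Primary: 31E05; Secondary: 28A80, 30L10, 31C45, 46E36.}

\section{Introduction}

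The Dirichlet integral in the plane is unaffected by conformal changes of the
metric. On more general spaces, one can keep a given energy fixed, vary both the
metric and the measure, and ask how close to the Euclidean one the scaling of the
energy can be brought. We answer this question for nonlinear energies, which on
fractals and other metric spaces play the role of $\int|\nabla f|^p\,dx$.

Throughout the introduction, $1\le p<\infty$ and $X=(X,d)$ is a complete,
connected and doubling metric space with more than one point. We fix a
\emph{$p$-energy} $(\F,\Ga)$ on $X$, as in Definition~\ref{def-energy}. Here $\F$
is a space of continuous functions and the measure $\Ga_f$ is a substitute for
$|\nabla f|^p\,dx$.

The \emph{conformal gauge} of $X$ consists of all metrics $\theta$ for which the
identity $(X,d)\to(X,\theta)$ is quasisymmetric. Let $\theta$ be such a metric and
let $\mu$ be a doubling measure on $(X,\theta)$. We say that $(\theta,\mu)$ has
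\emph{walk dimension} $\beta>0$ if there are $C,\la\ge1$ such that every
$\theta$-ball $B$ of radius $r\le 2\diam_\theta X$ satisfies the Poincar\'e
inequality
\begin{equation}\label{eq-PI}
 \int_B|f-f_B|^p\,d\mu\le Cr^\beta\,\Ga_f(\la B)\quad\text{for all }f\in\F,
\end{equation}
where $f_B$ is the $\mu$-average of $f$ over $B$, and the capacity bound
\begin{equation}\label{eq-cap}
 \Ga_\varphi(X)\le \frac{C\mu(B)}{r^\beta}\quad\text{for some }\varphi\in\F
 \text{ with }\chi_B\le\varphi\le\chi_{2B}.
\end{equation}
In Euclidean spaces $\beta=p$, whereas on fractals one typically has $\beta>p$.
The \emph{conformal walk dimension} $\dcw$ of $(\F,\Ga)$ is the infimum of the
walk dimensions of all such pairs $(\theta,\mu)$, with $\inf\varnothing=\infty$.

Our main result determines this number.

\begin{thm}\label{thm-main-intro}
The conformal walk dimension of a $p$-energy is either $p$ or $\infty$.

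More precisely, if some pair $(\theta,\mu)$ has a walk dimension, then every
$\beta>p$ is the walk dimension of some pair, while no $\beta<p$ is.
\end{thm}

It is not necessary to start from a power law, or even from a measure. It suffices
to have a \emph{conductance}, i.e.\ a slowly varying function of balls which bounds
the energy of cutoff functions and controls the differences between averages over
neighbouring balls, see Definition~\ref{def-cond}. The following characterization
is a consequence of the quantitative Theorem~\ref{thm-main}.

\begin{thm}\label{thm-char-intro}
For every $p$-energy, the statements below are equivalent\textup{:}
\begin{enumerate}
\item\label{i-cond} there is a conductance with respect to some metric in the
conformal gauge\textup{;}
\item\label{i-finite} $\dcw<\infty$\textup{;}
\item\label{i-p} $\dcw=p$.
\end{enumerate}
\end{thm}

The next corollary treats two standard fractals. Its second part shows that
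$\beta=p$ cannot be included in Theorem~\ref{thm-main-intro}, for any $p$.

\begin{cor}\label{cor-intro}
\begin{enumerate}
\item\label{c-carpet} For $1<p<\infty$, the Murugan--Shimizu $p$-energy on the
Sierpi\'nski carpet has $\dcw=p$.
\item\label{c-vicsek} For $1\le p<\infty$, the natural $p$-energy on the Vicsek set
has $\dcw=p$, and the infimum is not attained.
\end{enumerate}
\end{cor}

Kigami~\cite{Kig08} found a metric and a measure for which Brownian motion on the
Sierpi\'nski gasket has Gaussian bounds. The conformal walk dimension was introduced
by Kajino--Murugan~\cite{KM}, who proved that for strongly local regular Dirichlet
forms it equals $2$ whenever it is finite. They also obtained
Corollary~\ref{cor-intro}\ref{c-vicsek} for $p=2$. Their definition uses parabolic
Harnack inequalities. Its agreement with \eqref{eq-PI}--\eqref{eq-cap} is the
resistance conjecture, which was recently proved by Eriksson-Bique~\cite{EB}.
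For Dirichlet forms, finiteness of $\dcw$ is moreover equivalent to the elliptic
Harnack inequality, by \cite{KM} and Barlow--Murugan~\cite{BM}. We do not consider
Harnack inequalities here.

For $p\ne2$, energies on fractals have been constructed by e.g.\
Baudoin--Chen~\cite{BC}, Kigami~\cite{Kig23}, Shimizu~\cite{Shi} and
Murugan--Shimizu~\cite{MS}. Their walk dimensions with respect to a given metric and
measure were studied in Chen~\cite{Chen} and Yang~\cite{Yang}. As far as we know,
the value of $\dcw$ has been open for $p\neq2$, also on the Sierpi\'nski carpet for
general $p$.

Our strategy is that of \cite{KM}. Discrete gradients of cutoff functions provide
weights whose $\beta$th powers have small sums. These weights are multiplied over
all scales to produce a metric, as in Keith--Laakso~\cite{KL} and
Carrasco Piaggio~\cite{CP}, and a measure, as in Vol'berg--Konyagin~\cite{VK}.
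The easy bound $\dcw\ge p$ is essentially known, cf.\ Murugan~\cite{Mur} for $p=2$.

There are two main differences. In \cite{KM}, the weights are controlled by means of
linear potential theory and the Harnack inequality. Our assumptions give neither
minimizers nor a uniform modulus of continuity for the cutoff functions, and we
instead obtain small weights by averaging over many scales
(Proposition~\ref{prop-small}). Secondly, we construct the measure first, using a
Markov chain, and then read off the metric from it. The transition probabilities are
chosen so that neighbouring balls automatically get comparable masses, and no
corrections are needed between the generations.

The paper is organized in the following way. Section~\ref{sect-prelim} contains the
definitions and the lower bound for $\dcw$. The weights are obtained in
Section~\ref{sect-weights}, the measure in Section~\ref{sect-measure} and the metric
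in Section~\ref{sect-metric}. Theorems~\ref{thm-main-intro}
and~\ref{thm-char-intro} are proved in Section~\ref{sect-PI}, and
Corollary~\ref{cor-intro} in Section~\ref{sect-fractals}.

\section{Metric spaces and $p$-energies}\label{sect-prelim}

\emph{In the whole paper, $1\le p<\infty$ and $X=(X,d)$ is a complete, connected and
doubling metric space containing at least two points.}

\medskip

Balls $B=B(x,r)$ are open, and $\la B=B(x,\la r)$. They are taken with respect to
$d$, unless another metric is indicated. The space is \emph{doubling} if every ball
can be covered by a bounded number of balls with half the radius. A Borel measure
$\mu$ is \emph{doubling} if $0<\mu(2B)\le C\mu(B)<\infty$ for all balls $B$.
The notation $a\lesssim b$ means that $a\le Cb$, with $C$ depending only on the data,
and $a\simeq b$ means that $a\lesssim b\lesssim a$.

The identity $(X,d)\to(X,\theta)$ is \emph{$\eta$-quasisymmetric}, where $\eta$ is a
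homeomorphism of $[0,\infty)$, if
\[
 \frac{\theta(x,y)}{\theta(x,z)}\le\eta\biggl(\frac{d(x,y)}{d(x,z)}\biggr)
 \quad\text{whenever }x\ne z.
\]
Inverses and compositions of quasisymmetric homeomorphisms are quasisymmetric, and
such maps preserve completeness and the doubling property, see
Heinonen~\cite[Chapter~10]{Hei}. Our standing assumptions therefore hold for every
metric in the conformal gauge.

An \emph{$s$-net} is a maximal set $V\subset X$ with mutual distances $\ge s$. The
balls $B(w,s)$, $w\in V$, then cover $X$. Since $X$ is doubling, $\#(V\cap B(x,ts))$
grows at most polynomially in $t$. Hence, for every $D\ge0$,
\begin{equation}\label{eq-sum}
 \sum_{w\in V}\biggl(1+\frac{d(x,w)}{s}\biggr)^De^{-d(x,w)/2s}\le C_D,
 \quad x\in X.
\end{equation}

\begin{deff}\label{def-energy}
A (strongly local) \emph{$p$-energy} $(\F,\Ga)$ consists of a vector space $\F$ of
continuous real-valued functions on $X$, and finite Borel measures $\Ga_f$,
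$f\in\F$, such that
\begin{enumerate}
\item\label{e-norm} $f\mapsto\Ga_f(A)^{1/p}$ is a seminorm for every Borel set $A$;
\item\label{e-trunc} if $f\in\F$, then $\bar f:=\min\{1,\max\{f,0\}\}\in\F$ and
$\Ga_{\bar f}\le\Ga_f$;
\item\label{e-local} $\Ga_f(G)=0$ if $f$ is constant in the open set $G$.
\end{enumerate}
\end{deff}

No reference measure occurs in this definition. Examples are given by the continuous
functions in the domain of a strongly local regular Dirichlet form with their energy
measures, and by the continuous Newtonian functions with $d\Ga_f=g_f^p\,d\mu$.

Suppose that $\Ga_{f_1},\dots,\Ga_{f_n}$ are concentrated on Borel sets
$A_1,\dots,A_n$ with $\sum_i\chi_{A_i}\le M$. Then
\begin{equation}\label{eq-overlap}
 \Ga_{f_1+\dots+f_n}\le M^{p-1}\sum_{i=1}^n\Ga_{f_i}.
\end{equation}
To see this, split a given Borel set into pieces on which all $\chi_{A_i}$ are
constant, and use \ref{e-norm} and H\"older's inequality on each piece.

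\begin{deff}\label{def-cond}
A function $c:X\times(0,\infty)\to(0,\infty)$ is a \emph{conductance} for $(\F,\Ga)$
if there are constants $C_0,\la\ge1$ and numbers
\[
 f_{x,r}\in\Bigl[\,\inf_{B(x,r)}f,\ \sup_{B(x,r)}f\Bigr],
 \quad f\in\F,\ x\in X,\ r>0,
\]
with the following properties. Whenever $d(x,y)\le r$ and $\frac12r\le s\le r$,
\begin{gather}
 C_0^{-1}c(x,r)\le c(y,s)\le C_0c(x,r),\label{eq-C1}\\
 c(x,r)|f_{x,r}-f_{y,s}|^p\le C_0\Ga_f(B(x,\la r)),\quad f\in\F.\label{eq-C2}
\end{gather}
Moreover, for every ball $B(x,r)$ there is $\varphi_{x,r}\in\F$ such that
\begin{equation}\label{eq-C3}
 \chi_{B(x,r)}\le\varphi_{x,r}\le\chi_{B(x,2r)}
 \quad\text{and}\quad \Ga_{\varphi_{x,r}}(X)\le C_0c(x,r).
\end{equation}
\end{deff}

The numbers $f_{x,r}$ can for instance be mean values, medians or the values $f(x)$.
By repeatedly doubling the radius, then moving the centre and halving the radius
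again, we see that there is $D\ge 0$ such that
\begin{alignat}{2}
 c(y,r)&\lesssim(1+d(x,y)/r)^Dc(x,r)&\quad&\text{for all }x,y\in X,\label{eq-poly}\\
 c(x,r)|f_{x,r}-f_{y,r}|^p&\lesssim\Ga_f(B(x,32\la r))&&\text{if }d(x,y)\le16r.
 \label{eq-two-balls}
\end{alignat}

\begin{lem}\label{lem-walk-cond}
If $(d,\mu)$ has walk dimension $\beta$, then
\[
 c(x,r)=\frac{\mu(B(x,r))}{\min\{r,2\diam X\}^\beta}
\]
is a conductance.
\end{lem}

\begin{proof}
Let $f_{x,r}$ be the $\mu$-average of $f$ over $B(x,r)$. The doubling property gives
\eqref{eq-C1}, and \eqref{eq-cap} gives \eqref{eq-C3}. The balls $B(x,r)$ and
$B(y,s)$ in \eqref{eq-C2} are contained in $B=B(x,\min\{2r,2\diam X\})$ and have
measures comparable to $\mu(B)$. Thus \eqref{eq-C2}, with $2\la$ in place of $\la$,
follows from \eqref{eq-PI} and H\"older's inequality.
\end{proof}

The same proof applies if $r^\beta$ in \eqref{eq-PI} and \eqref{eq-cap} is replaced
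by any function $\Psi(x,r)$ satisfying \eqref{eq-C1}.

Locality enters our arguments through the following estimate.

\begin{lem}\label{lem-subadd}
Let $c$ be a conductance, let $4s\le r\le\frac1{10}\diam X$ and let $V$ be an
$s$-net. Then
\[
 c(x,r)\lesssim\Bigl(\frac sr\Bigr)^p\sum_{w\in V\cap B(x,2r)}c(w,s),\quad x\in X.
\]
\end{lem}

\begin{proof}
Let $n=\lfloor r/4s\rfloor$. For $i=0,\dots,n-1$, put $t_i=r+4is$ and
\[
 h_i=\min\biggl\{1,\sum_{w\in V\cap B(x,t_i+s)}\varphi_{w,s}\biggr\}\in\F.
\]
Then $h_i=1$ in $B(x,t_i)$ and $h_i=0$ outside $B(x,t_i+3s)$. Hence $\Ga_{h_i}$ is
concentrated on $A_i=\{y:t_i\le d(x,y)\le t_i+3s\}$. Similarly,
$\Ga_{\varphi_{w,s}}$ is concentrated on $\{y:d(y,w)\le2s\}$, and these sets have
bounded overlap. By Definition~\ref{def-energy}\ref{e-trunc}, \eqref{eq-overlap} and
\eqref{eq-C3},
\[
 \Ga_{h_i}(X)=\Ga_{h_i}(A_i)\lesssim
 \sum_{\substack{w\in V\\ t_i-2s\le d(x,w)<t_i+s}}c(w,s).
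\]
The sets $A_i$ are pairwise disjoint, and so are the ranges of summation. Thus
$h=\frac1n\sum_ih_i$ satisfies
\[
 \Ga_h(X)\lesssim n^{-p}\sum_{w\in V\cap B(x,2r)}c(w,s),
\]
by \eqref{eq-overlap} with $M=1$. Also $\chi_{B(x,r)}\le h\le\chi_{B(x,2r)}$. As $X$
is connected, there is $y$ with $d(x,y)=3r$. Then $h_{x,r}=1$ and $h_{y,r}=0$, so
\eqref{eq-two-balls} yields $c(x,r)\lesssim\Ga_h(X)$.
\end{proof}

\begin{cor}\label{cor-lower}
If a pair $(\theta,\mu)$ has walk dimension $\beta$, then $\beta\ge p$.
\end{cor}

\begin{proof}
Apply Lemmas~\ref{lem-walk-cond} and~\ref{lem-subadd} in $(X,\theta)$. Since $\mu$ is
doubling, we get $r^{-\beta}\lesssim(s/r)^ps^{-\beta}$. Now let $s\to0$.
\end{proof}

\section{Admissible weights on nets}\label{sect-weights}

\emph{In Sections~\ref{sect-weights}--\ref{sect-metric}, $c$ is a conductance for a
$p$-energy on $X$, and $\beta>p$ is fixed. The data are $p$, $\beta$, $C_0$, $\la$
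and the doubling constant of $X$.}

\medskip

Let $V$ be an $s$-net. A \emph{path} in $V$ is a finite set $\ga\subset V$ in which
any two points can be joined by a sequence of points from $\ga$ with consecutive
distances $\le16s$. It \emph{crosses} $(x,r)$ if it meets both $B(x,r)$ and
$X\setminus B(x,4r)$. For $\rho:V\to[0,\infty)$ we write
$\rho(\ga)=\sum_{w\in\ga}\rho(w)$.

\begin{lem}\label{lem-weight}
Let $x\in X$, let $s\le r/40$ and let $V$ be an $s$-net. Then there is
$\rho=\rho^V_{x,r}:V\to[0,1]$, vanishing outside $B(x,4r)\setminus B(x,r)$, such that
\begin{equation}\label{eq-p-mass}
 \sum_{w\in V}\rho(w)^pc(w,s)\lesssim c(x,r)
\end{equation}
and $\rho(\ga)\ge1$ for every path $\ga$ in $V$ which meets both $B(x,r+s)$ and
$X\setminus B(x,4r-s)$.
\end{lem}

\begin{proof}
Let $f=\varphi_{x,3r/2}$ and
\[
 \rho(w)=\max\{|f_{w,s}-f_{w',s}|:w'\in V\text{ and }d(w,w')\le16s\}.
\]
We have $f_{w,s}=1$ if $d(x,w)\le r+16s$, and $f_{w,s}=0$ if $d(x,w)\ge4r-16s$. This
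shows that $\rho$ vanishes where required. It also gives $\rho(\ga)\ge1$, by
telescoping along a sequence of distinct points in $\ga$. Finally,
$\rho(w)^pc(w,s)\lesssim\Ga_f(B(w,32\la s))$ by \eqref{eq-two-balls}. These balls
have bounded overlap, so \eqref{eq-p-mass} follows from \eqref{eq-C3} and
\eqref{eq-C1}.
\end{proof}

If the weight in Lemma~\ref{lem-weight} were uniformly small, then replacing $p$ by
$\beta$ would make the sum in \eqref{eq-p-mass} small. We have no such information,
since at the scale $s$ the cutoff function may look like a characteristic function.
The following result is the key step.

\begin{prop}\label{prop-small}
For every $\eps>0$ there is $\de_0>0$, depending only on $\eps$ and the data, with
the following property. If $x\in X$, $s\le\de_0r$ and $V$ is an $s$-net, then there
is $\rho:V\to[0,\eps]$, vanishing outside $B(x,5r)$, such that
\[
 \sum_{w\in V}\rho(w)^\beta c(w,s)\le\eps c(x,r)
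\]
and $\rho(\ga)\ge1$ for every path $\ga$ in $V$ crossing $(x,r)$.
\end{prop}

\begin{proof}
Let $0<\tau<1$ and an integer $N\ge1$ be parameters, which will be fixed at the end.
Put $t_j=100^{-j}r$ and let $V_j$ be a $t_j$-net, $j=1,\dots,N$. Assume that
$s\le t_N/40$.

{\bf Step 1:} (The weight) Using Lemma~\ref{lem-weight}, let
\[
 a_j=\rho^{V_j}_{x,r},\qquad \sigma_{z,j}=\rho^V_{z,t_j}\quad\text{and}\quad
 \sigma^*_{z,j}=\rho^V_{z,5t_j}\quad\text{for }z\in V_j.
\]
Let $S_j=\{z\in V_j:a_j(z)>\tau\}$ and define the following functions on $V$,
\[
 g_j=\sum_{z\in V_j\setminus S_j}a_j(z)\sigma_{z,j}\quad\text{and}\quad
 h_j=\sum_{z\in S_j}a_j(z)\sigma_{z,j}.
\]
Note that $h_j$ vanishes outside $U_j:=\bigcup_{z\in S_j}B(z,4t_j)$. Let $E$ be the
set of those $w\in V$ which belong to $U_j$ for more than $\tau N$ indices $j$. We set
$\rho=\rho_1+\rho_2+\rho_3$, where
\[
 \rho_1=\frac1N\sum_{j=1}^Ng_j,\qquad
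 \rho_2=\frac{\chi_{V\setminus E}}N\sum_{j=1}^Nh_j,\qquad
 \rho_3=\frac1{\tau N}\max_{1\le j\le N}\max_{z\in S_j}\sigma^*_{z,j},
\]
and an empty maximum is zero. Since $a_j=0$ outside $B(x,4r)$ and $20t_1<r$, we see
that $\rho=0$ outside $B(x,5r)$.

{\bf Step 2:} (Crossing paths) Let $\ga$ be a path in $V$ crossing $(x,r)$. Then
$\diam\ga\ge3r$, so $\ga$ is not contained in any ball of radius $20t_1$.

Suppose first that $\ga\cap E=\varnothing$. For each $j$, the set
\[
 \ga_j=\{z\in V_j:B(z,t_j)\cap\ga\ne\varnothing\}
\]
is a path in $V_j$ which meets $B(x,r+t_j)$ and $X\setminus B(x,4r-t_j)$. Thus
$a_j(\ga_j)\ge1$. If $z\in\ga_j$, then $\ga$ crosses $(z,t_j)$ and
$\sigma_{z,j}(\ga)\ge1$. Hence $g_j(\ga)+h_j(\ga)\ge1$ for every $j$, and so
$\rho_1(\ga)+\rho_2(\ga)\ge1$.

Suppose next that there is $w\in\ga\cap E$. For more than $\tau N$ indices $j$ we can
then find $z_j\in S_j$ with $d(w,z_j)<4t_j$. For these $j$, the path $\ga$ crosses
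$(z_j,5t_j)$ and thus $\sigma^*_{z_j,j}(\ga)\ge1$. Moreover, $\sigma^*_{z_j,j}$
vanishes outside $\{y:t_j<d(y,w)<24t_j\}$, and these annuli are pairwise disjoint.
Therefore $\rho_3(\ga)\ge1$.

{\bf Step 3:} (Size estimates) For fixed $j$, the balls $B(z,4t_j)$, $z\in V_j$, have
bounded overlap. Hence $g_j\lesssim\tau$ and $h_j\lesssim1$. At each point of
$V\setminus E$, at most $\tau N$ of the functions $h_j$ are nonzero. It follows that
\begin{equation}\label{eq-sup}
 \rho\lesssim\tau+\frac1{\tau N}.
\end{equation}
Consider the norm given by
$\|g\|^\beta=c(x,r)^{-1}\sum_{w\in V}|g(w)|^\beta c(w,s)$. Since the weights from
Lemma~\ref{lem-weight} are at most $1$ and $\beta>p$, \eqref{eq-p-mass} shows that
\[
 \|\sigma_{z,j}\|^\beta+\|\sigma^*_{z,j}\|^\beta\lesssim\frac{c(z,t_j)}{c(x,r)}
 \quad\text{and}\quad
 \sum_{z\in V_j}a_j(z)^p\frac{c(z,t_j)}{c(x,r)}\lesssim1.
\]
Using the bounded overlap again, we obtain
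\[
 \|g_j\|^\beta\lesssim\tau^{\beta-p},\qquad \|h_j\|^\beta\lesssim1
 \quad\text{and}\quad \sum_{z\in S_j}\|\sigma^*_{z,j}\|^\beta\lesssim\tau^{-p}.
\]
We apply Minkowski's inequality to $\rho_1$ and H\"older's inequality pointwise to
$\rho_2$. In $\rho_3^\beta$ we bound the maximum by the sum. This gives
\begin{align*}
 \|\rho_1\|^\beta&\lesssim\tau^{\beta-p},\\
 \|\rho_2\|^\beta&\le\frac{(\tau N)^{\beta-1}}{N^\beta}\sum_{j=1}^N\|h_j\|^\beta
   \lesssim\tau^{\beta-1},\\
 \|\rho_3\|^\beta&\le\frac1{(\tau N)^\beta}\sum_{j=1}^N\sum_{z\in S_j}
   \|\sigma^*_{z,j}\|^\beta\lesssim\tau^{-p-\beta}N^{1-\beta}.
\end{align*}
Recall that $\beta>p\ge1$. Choosing first $\tau$ small and then $N$ large, we get
$\|\rho\|^\beta\le\eps$ and, by \eqref{eq-sup}, $\rho\le\eps$. The proposition thus
holds with $\de_0=100^{-N}/40$.
\end{proof}

\section{Construction of the measure}\label{sect-measure}

Let $0<\eps<1$ and $0<\de\le\min\{\de_0,\frac1{40}\}$, with $\de_0$ from
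Proposition~\ref{prop-small}. We will first choose $\eps$ and then $\de$ sufficiently
small, depending only on the data. Up to and including Lemma~\ref{lem-masses}, the
comparison constants are independent of $\eps$ and $\de$.

If $X$ is unbounded, let $I=\Z$. If $X$ is bounded, rescale $d$ so that $\diam X=10$
and let $I=\{0,1,\dots\}$. For $k\in I$, let $r_k=\de^k$ and fix an $r_k$-net $V_k$.
Its points are called \emph{vertices of level $k$}, and vertices of different levels
are regarded as different. We write $c(v)=c(v,r_k)$ for $v\in V_k$. For every
$x\in X$, fix $v_k(x)\in V_k$ with $d(x,v_k(x))<r_k$.

For $v\in V_k$, let $\rho_v:V_{k+1}\to[0,\eps]$ be given by
Proposition~\ref{prop-small} with $x=v$, $r=r_k$ and $s=r_{k+1}$.

\begin{lem}\label{lem-kernel}
If $\eps$ and then $\de$ are small enough, then there are $\kappa>0$, depending only
on $\de$ and the data, and numbers $P(v,w)>0$ for $v\in V_k$, $w\in V_{k+1}$ and
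$k\in I$, such that $\sum_wP(v,w)=1$ and
\begin{align}
 P(v,w)&\le e^{d(w,w')/r_{k+1}}P(v,w'),\label{eq-P1}\\
 P(v,w)&\ge\bigl(\rho_v(w)^\beta+\kappa^\beta\chi_{B(v,2r_k)}(w)\bigr)
    \frac{c(w)}{c(v)},\label{eq-P2}\\
 P(v,w)&\lesssim\eps\frac{c(w)}{c(v)}e^{-4d(v,w)/r_k},\label{eq-P3}\\
 \sum_{w\in V_{k+1}}P(v,w)e^{4d(v,w)/r_k}&\lesssim1.\label{eq-P4}
\end{align}
\end{lem}

\begin{proof}
Fix $v\in V_k$ and write $r=r_k$ and $s=r_{k+1}$. All sums in this proof are over
$V_{k+1}$. For a finitely supported function $g\ge0$ on $V_{k+1}$, let
\[
 g^*(w)=\sum_zg(z)e^{-d(z,w)/s}.
\]
Then $g^*\ge g$, and $\sum g^*\le C_1\sum g$ by \eqref{eq-sum}. Put
\[
 g_1(z)=\rho_v(z)^\beta\frac{c(z)}{c(v)}\quad\text{and}\quad
 g_2(z)=\chi_{B(v,2r)}(z)\frac{c(z)}{c(v)}.
\]
Assume that $C_1\eps\le\frac12$, so that $\sum g_1^*\le\frac12$. There is then $t>0$
such that $g:=g_1+tg_2$ satisfies $\sum g^*=1$, and
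\[
 \frac1{2C_1}\le t\sum g_2\le1.
\]
Lemma~\ref{lem-subadd} shows that $\sum g_2\gtrsim\de^{-p}$. Hence $t\le\eps$ if $\de$
is small enough. On the other hand, $\sum g_2$ is bounded in terms of $\de$ and the
data, by \eqref{eq-C1} and the doubling property. So $t\ge\kappa^\beta$ for a suitable
$\kappa>0$.

Define $P(v,w)=g^*(w)$. Then \eqref{eq-P1} and \eqref{eq-P2} are immediate. If
$g(z)\ne0$, then $d(v,z)<5r$. As $s\le r/8$, it follows that
\[
 e^{-d(z,w)/s}\le e^{-d(z,w)/2s}e^{-4d(z,w)/r}
 \le e^{20}e^{-d(z,w)/2s}e^{-4d(v,w)/r}.
\]
Together with \eqref{eq-sum} and $\sum g\le1$, this gives \eqref{eq-P4}. It also gives
\eqref{eq-P3}, since by \eqref{eq-poly},
\[
 g(z)\le2\eps\frac{c(z)}{c(v)}
 \lesssim\eps\biggl(1+\frac{d(z,w)}s\biggr)^D\frac{c(w)}{c(v)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-masses}
If $\eps$ and then $\de$ are small enough, then the vertices can be given masses
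$0<m(v)<\infty$ such that for all $k\in I$,
\begin{alignat}{2}
 m(w)&=\sum_{v\in V_k}m(v)P(v,w),&\quad&w\in V_{k+1},\label{eq-rec}\\
 m(v)&\le e^{d(v,v')/r_k}m(v'),&&v,v'\in V_k.\label{eq-loglip}
\end{alignat}
Moreover, the numbers $\om(v):=(m(v)/c(v))^{1/\beta}$ satisfy, for $v\in V_k$ and
$w\in V_{k+1}$,
\begin{gather}
 \om(w)\ge\rho_v(w)\om(v),\label{eq-om-rho}\\
 \kappa\om(v)\le\om(w)\le\tfrac12\om(v)\quad\text{if }d(v,w)<2r_k.\label{eq-om-step}
\end{gather}
\end{lem}

\begin{proof}
Suppose that masses satisfying \eqref{eq-loglip} are given on $V_k$, and define $m$ on
$V_{k+1}$ by \eqref{eq-rec}. Then \eqref{eq-P1} gives \eqref{eq-loglip} on $V_{k+1}$,
while \eqref{eq-P2} gives \eqref{eq-om-rho} and the first inequality in
\eqref{eq-om-step}. By \eqref{eq-poly} and \eqref{eq-loglip},
\begin{equation}\label{eq-om-same}
 \om(v')^\beta\lesssim\biggl(1+\frac{d(v,v')}{r_k}\biggr)^De^{d(v,v')/r_k}\om(v)^\beta,
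 \quad v,v'\in V_k.
\end{equation}
If $d(v,w)<2r_k$, then \eqref{eq-P3}, \eqref{eq-om-same} and \eqref{eq-sum} imply that
\begin{equation}\label{eq-dominated}
 \om(w)^\beta\lesssim\eps\sum_{v'\in V_k}\om(v')^\beta e^{-4d(v',w)/r_k}
 \lesssim\eps\om(v)^\beta.
\end{equation}
In particular, $m(w)<\infty$. For small $\eps$ we also get the second inequality in
\eqref{eq-om-step}.

If $X$ is bounded, we start this recursion with $m\equiv1$ on $V_0$. If $X$ is
unbounded, we start it with a constant function on $V_{-n}$, where the constant is
chosen so that a fixed vertex in $V_0$ gets mass $1$. By \eqref{eq-loglip} and
\eqref{eq-om-step}, the mass of each vertex is bounded from above and away from zero,
uniformly for large $n$. Along a subsequence, all the masses therefore have positive
limits. The inequalities pass to the limit. So does \eqref{eq-rec}, by dominated
convergence, with the same majorant as in \eqref{eq-dominated}.
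\end{proof}

From now on $\eps$ and $\de$ are fixed, and the comparison constants may depend on
them. For $x\in X$ and finite $0<r\le2\diam X$, let
\[
 \om(x,r)=\om(v_k(x)),\quad\text{where $k\in I$ is the smallest index with }r_k\le r.
\]
Note that $r_k\le r\le r_k/\de$. It follows from \eqref{eq-om-step} and
\eqref{eq-om-same} that there are $\alpha,\alpha'>0$ such that
\begin{equation}\label{eq-om-power}
 \Bigl(\frac sr\Bigr)^{\alpha'}\lesssim\frac{\om(y,s)}{\om(x,r)}
 \lesssim\Bigl(\frac sr\Bigr)^\alpha
 \quad\text{if }d(x,y)\le r\text{ and }0<s\le r\le2\diam X.
\end{equation}

\begin{prop}\label{prop-measure}
There is a doubling measure $\mu$ on $(X,d)$ such that
\begin{equation}\label{eq-mu}
 \mu(B(x,r))\simeq c(x,r)\om(x,r)^\beta\quad\text{for }x\in X\text{ and }
 0<r\le2\diam X.
\end{equation}
\end{prop}

\begin{proof}
For $v\in V_k$, let $Z_k=v,Z_{k+1},\dots$ be the Markov chain with transition
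probabilities $P$, so that $Z_j\in V_j$. Let $L=\sum_{j\ge k}d(Z_j,Z_{j+1})$. Then
\[
 \frac{2L}{r_k}=\sum_{j\ge k}\frac{\de^{j-k}}2\,\frac{4d(Z_j,Z_{j+1})}{r_j}
 \quad\text{and}\quad\sum_{j\ge k}\frac{\de^{j-k}}2\le1.
\]
The convexity of the exponential function and \eqref{eq-P4} show that the expectation
of $e^{2L/r_k}$ is $\lesssim1$. As $X$ is complete, $Z_j$ converges almost surely. The
distribution $\nu_v$ of the limit satisfies
\begin{equation}\label{eq-nu}
 \int_Xe^{2d(v,y)/r_k}\,d\nu_v(y)\lesssim1\quad\text{and}\quad
 \nu_v=\sum_{w\in V_{k+1}}P(v,w)\nu_w.
\end{equation}
By \eqref{eq-rec} and \eqref{eq-nu}, the Borel measure
\[
 \mu:=\sum_{v\in V_k}m(v)\nu_v
\]
does not depend on $k\in I$. Chebyshev's inequality, \eqref{eq-loglip} and
\eqref{eq-sum} give
\[
 \mu(B(x,r_k/\de))\lesssim\sum_{v\in V_k}m(v)e^{-2d(v,x)/r_k}\lesssim m(v_k(x)).
\]
Chebyshev's inequality also provides a constant $C_2$ such that
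$\nu_v(B(v,C_2r_j))\ge\frac12$ for all $v\in V_j$ and $j\in I$. Fix $l\ge1$ with
$(C_2+1)\de^l\le1$. Then, by \eqref{eq-C1} and \eqref{eq-om-step},
\[
 \mu(B(x,r_k))\ge\tfrac12m(v_{k+l}(x))\simeq m(v_k(x)).
\]
Since $m(v)=c(v)\om(v)^\beta$, the last two estimates prove \eqref{eq-mu}. The doubling
property follows from \eqref{eq-mu}, \eqref{eq-C1} and \eqref{eq-om-power}.
\end{proof}

\section{Construction of the metric}\label{sect-metric}

\emph{We keep the notation from Section~\ref{sect-measure}.}

\begin{prop}\label{prop-metric}
There is a metric $\theta$ on $X$ such that
\begin{equation}\label{eq-theta}
 \theta(x,y)\simeq\om(x,d(x,y))\quad\text{for }x\ne y.
\end{equation}
The identity $(X,d)\to(X,\theta)$ is $\eta$-quasisymmetric with
$\eta(t)=C\max\{t^\alpha,t^{\alpha'}\}$.
\end{prop}

\begin{proof}
The second statement follows from \eqref{eq-theta} and \eqref{eq-om-power}.

For $k\in I$, a \emph{$k$-chain} from $x$ to $y$ is a sequence
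$u_0=x,u_1,\dots,u_n,u_{n+1}=y$, $n\ge0$, in which $u_1,\dots,u_n$ are vertices of
levels $\le k$ and
\begin{equation}\label{eq-chain}
 d(u_i,u_{i+1})\le R(u_i)+R(u_{i+1})+12r_k,\quad i=0,\dots,n.
\end{equation}
Here $R(u)=2r_j$ for a vertex of level $j$, and $R(u_0)=R(u_{n+1})=0$. The
\emph{length} of the chain is $\sum_{i=1}^n\om(u_i)$. Let $\theta_k(x,y)$ be the
infimum of the lengths of all $k$-chains from $x$ to $y$.

{\bf Step 1:} ($\theta_k\le\theta_{k+1}$) In a $(k+1)$-chain, consider a maximal run of
consecutive vertices of level $k+1$. Let $a$ and $b$ be the terms just before and after
the run. The steps within the run are at most $16r_{k+1}\le r_k$. Its first term is
within $R(a)+r_k$ of $a$, and its last term is within $R(b)+r_k$ of $b$.

Divide the run into consecutive blocks, ending each block as soon as it reaches a
vertex at distance $\ge5r_k$ from its first vertex. This may leave an unfinished block,
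which stays within $5r_k$ of its first vertex. The first vertices of consecutive blocks
are at most $7r_k$ apart.

Let $\ga$ be a finished block with first vertex $w$, and let $z=v_k(w)$. Then $\ga$ is a
path in $V_{k+1}$ crossing $(z,r_k)$. By \eqref{eq-om-rho},
\[
 \sum_{w'\in\ga}\om(w')\ge\om(z)\rho_z(\ga)\ge\om(z).
\]
Replace each finished block by its vertex $z$, and delete the unfinished block. This
does not increase the length. If $z_1,\dots,z_l$ are the new vertices, then
\[
 d(a,z_1)\le R(a)+2r_k,\quad d(z_i,z_{i+1})\le9r_k\quad\text{and}\quad
 d(z_l,b)\le R(b)+14r_k.
\]
If there is no finished block, then $d(a,b)\le R(a)+R(b)+7r_k$. In all cases
\eqref{eq-chain} holds. After treating all the runs in this way, we have a $k$-chain.

{\bf Step 2:} (The triangle inequality) Let $\theta=\lim_{k\to\infty}\theta_k$. It is
symmetric and $\theta(x,x)=0$. If we join a $k$-chain from $x$ to $y$ with a $k$-chain
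from $y$ to $z$, and replace $y$ by $v_k(y)$, then we obtain a $k$-chain from $x$ to
$z$. Hence
\[
 \theta_k(x,z)\le\theta_k(x,y)+\theta_k(y,z)+\om(v_k(y)).
\]
The last term tends to $0$ as $k\to\infty$, by \eqref{eq-om-step}.

{\bf Step 3:} (Proof of \eqref{eq-theta}) Let $r=d(x,y)>0$ and let $k\in I$ be the
smallest index with $r_k\le r$. Since $12r_{k+1}<r$, every $(k+1)$-chain from $x$ to $y$
has $n\ge1$. If $u_1$ has level $j\le k+1$, then $d(x,u_1)\le14r_j$. So by
\eqref{eq-om-same} and \eqref{eq-om-step},
\[
 \om(u_1)\gtrsim\om(v_j(x))\ge\om(v_{k+1}(x))\gtrsim\om(x,r).
\]
Step~1 now shows that $\theta(x,y)\ge\theta_{k+1}(x,y)\gtrsim\om(x,r)$.

Conversely, if $k-1\in I$, then $r<r_{k-1}$ and $x,v_{k-1}(x),y$ is a $j$-chain for
every $j\ge k$. Its length is $\lesssim\om(x,r)$. If $k-1\notin I$, then $X$ is bounded
and $k=0$. By connectedness, $x$ and $y$ are joined by a sequence of distinct balls
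$B(v,1)$, $v\in V_0$, in which consecutive balls intersect. Their centres form a
$j$-chain for every $j\ge0$. As $\#V_0\lesssim1$, its length is $\lesssim\om(x,r)$, by
\eqref{eq-om-same}.
\end{proof}

\section{The Poincar\'e inequality and the capacity bound}\label{sect-PI}

\begin{thm}\label{thm-main}
Assume that the $p$-energy $(\F,\Ga)$ has a conductance $c$, and let $\beta>p$. Then
there are a metric $\theta$ in the conformal gauge of $X$ and a doubling measure $\mu$
on $(X,\theta)$ such that $(\theta,\mu)$ has walk dimension $\beta$.

The quasisymmetry function, the doubling constant of $\mu$ and the constants in
\eqref{eq-PI} and \eqref{eq-cap} depend only on $p$, $\beta$, the doubling constant of
$X$ and the constants in Definition~\ref{def-cond}.
\end{thm}

\begin{proof}
Let $\mu$ and $\theta$ be as in Propositions~\ref{prop-measure} and~\ref{prop-metric}.
Consider a $\theta$-ball $B$ with centre $x$ and radius $t\le2\diam_\theta X$.

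{\bf Step 1:} (Comparison of balls) Let $r=2\sup_{y\in2B}d(x,y)\le 2\diam X$. Then $r>0$
by connectedness, and $r<\infty$ by \eqref{eq-om-power} and \eqref{eq-theta}. Clearly
$2B\subset B(x,r)$. There is $y\in2B$ with $d(x,y)\ge\frac14r$, and hence
$\om(x,r)\lesssim\theta(x,y)<2t$. By connectedness there is also $y'$ with
$\theta(x,y')=\frac15t$. Since $d(x,y')\le r$, we get $t\lesssim\om(x,r)$. Thus
\begin{equation}\label{eq-t}
 \om(x,r)\simeq t.
\end{equation}
By \eqref{eq-om-power}, \eqref{eq-theta} and \eqref{eq-t}, there are $0<\sigma<\frac12$
and $\la'\ge1$, depending only on the data, such that $B(x,2\la r)\subset\la'B$ and
\begin{equation}\label{eq-sigma}
 \theta(y,z)<t\quad\text{whenever }y\in B(x,r)\text{ and }d(y,z)<2\sigma r.
\end{equation}
In particular, $B(x,\sigma r)\subset B\subset2B\subset B(x,r)$. Since $\mu$ is doubling
on $(X,d)$, it is therefore doubling on $(X,\theta)$, and by \eqref{eq-mu},
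\begin{equation}\label{eq-mu-B}
 \mu(B)\simeq c(x,r)t^\beta.
\end{equation}

{\bf Step 2:} (The capacity bound) Cover $B$ by a bounded number of balls
$B(y_i,\sigma r)$ with $y_i\in B$, and let
$\varphi=\min\{1,\sum_i\varphi_{y_i,\sigma r}\}$. Then $\chi_B\le\varphi\le\chi_{2B}$, by
\eqref{eq-sigma}. Moreover, \eqref{eq-C3}, \eqref{eq-C1} and \eqref{eq-mu-B} give
\[
 \Ga_\varphi(X)\lesssim c(x,r)\simeq\frac{\mu(B)}{t^\beta}.
\]

{\bf Step 3:} (The Poincar\'e inequality) Let $f\in\F$, $y\in B(x,r)$ and $s_j=2^{-j}r$.
By \eqref{eq-mu}, \eqref{eq-om-power} and \eqref{eq-t},
\[
 \frac1{c(y,s_j)}\simeq\frac{\om(y,s_j)^\beta}{\mu(B(y,s_j))}
 \lesssim\frac{2^{-j\alpha\beta}t^\beta}{\mu(B(y,s_j))}.
\]
As $f$ is continuous, $f_{y,s_j}\to f(y)$. Hence \eqref{eq-C2} implies that
\begin{align*}
 |f(y)-f_{x,r}|&\le|f_{y,r}-f_{x,r}|+\sum_{j=0}^\infty|f_{y,s_j}-f_{y,s_{j+1}}|\\
 &\lesssim t^{\beta/p}\sum_{j=0}^\infty2^{-j\alpha\beta/p}
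   \biggl(\frac{\Ga_f(B(y,\la s_j))}{\mu(B(y,s_j))}\biggr)^{1/p}.
\end{align*}
The last expression is a Borel function of $y$. Fubini's theorem and the doubling
property of $\mu$ yield
\begin{align*}
 \int_{B(x,r)}\frac{\Ga_f(B(y,\la s_j))}{\mu(B(y,s_j))}\,d\mu(y)
 &\le\int_{B(x,2\la r)}\int_{B(z,\la s_j)}\frac{d\mu(y)}{\mu(B(y,s_j))}\,d\Ga_f(z)\\
 &\lesssim\Ga_f(\la'B).
\end{align*}
By Minkowski's inequality, we conclude that
\[
 \int_B|f-f_B|^p\,d\mu\le2^p\int_B|f-f_{x,r}|^p\,d\mu\lesssim t^\beta\Ga_f(\la'B).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main-intro} and~\ref{thm-char-intro}]
By Corollary~\ref{cor-lower}, no $\beta<p$ is a walk dimension. If there is a
conductance with respect to a metric $d'$ in the conformal gauge, then
Theorem~\ref{thm-main}, applied to $(X,d')$, shows that every $\beta>p$ is a walk
dimension. Thus \ref{i-cond}$\,\Rightarrow\,$\ref{i-p}. The implication
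\ref{i-p}$\,\Rightarrow\,$\ref{i-finite} is trivial, and
\ref{i-finite}$\,\Rightarrow\,$\ref{i-cond} is Lemma~\ref{lem-walk-cond}. This proves
both theorems.
\end{proof}

\begin{remark}
Suppose that $c\equiv1$ is a conductance, as it is for the $n$-energy on $\mathbf{R}^n$.
Then \eqref{eq-mu-B} shows that $(X,\theta,\mu)$ is Ahlfors $\beta$-regular. In this
case, the Hausdorff dimension and the walk dimension are thus simultaneously made
arbitrarily close to $p$.
\end{remark}

\section{Consequences for fractals}\label{sect-fractals}

\begin{proof}[Proof of Corollary~\ref{cor-intro}\ref{c-carpet}]
Let $X$ be the standard Sierpi\'nski carpet and let $1<p<\infty$.
Murugan--Shimizu~\cite{MS} constructed a Sobolev space $\F_p$ on $X$ with energy
measures which satisfy the triangle inequality, Lipschitz contractivity and strong
locality. Thus $\F_p\cap C(X)$ carries a $p$-energy in the sense of
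Definition~\ref{def-energy}. They also proved \eqref{eq-PI} and \eqref{eq-cap}, with a
common exponent, for the Euclidean metric and the normalized Hausdorff measure. (The
factor $2$ and the upper bound for the radii in \eqref{eq-cap} are immaterial, by the
covering argument in Step~2 above.) Theorem~\ref{thm-main-intro} now gives $\dcw=p$.
\end{proof}

The \emph{Vicsek set} $X$ is obtained by dividing a square into nine congruent squares,
keeping the central one and the four corner ones, and iterating. We equip it with its
geodesic metric $d$, which makes it a compact doubling metric tree. The arc between $x$
and $y$ is denoted by $[x,y]$.

Let $\F$ consist of the functions $f=g\circ\pi_T$, where $T\subset X$ is a connected
union of finitely many arcs, $\pi_T$ is the nearest-point retraction onto $T$, and $g$
is Lipschitz on $T$. Let $d\Ga_f=|g'|^p\,ds$, where $ds$ is the arc length on $T$. This
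measure is unchanged when $T$ is enlarged, and $(\F,\Ga)$ is clearly a $p$-energy, cf.\
Baudoin--Chen~\cite{BC}. H\"older's inequality gives
\begin{equation}\label{eq-tree}
 |f(x)-f(y)|^p\le d(x,y)^{p-1}\Ga_f([x,y]).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor-intro}\ref{c-vicsek}]
We first show that $c(x,r)=r^{1-p}$ is a conductance, with $f_{x,r}=f(x)$. Condition
\eqref{eq-C1} is obvious and \eqref{eq-C2} follows from \eqref{eq-tree}. If
$B(x,2r)=X$, we let $\varphi_{x,r}\equiv1$. Otherwise, let $S$ be the set of points at
distance $\frac32r$ from $x$ which lie on an arc from $x$ to $X\setminus B(x,2r)$.
Different points of $S$ lead to points at distance $2r$ from $x$ which are at least $r$
apart, so $\#S\lesssim1$. With
\[
 T=\bigcup_{z\in S}[x,z]\quad\text{and}\quad
 g(y)=\min\Bigl\{1,3-\frac{2d(x,y)}r\Bigr\},
\]
the function $\varphi_{x,r}=g\circ\pi_T$ satisfies \eqref{eq-C3}. Hence $\dcw=p$, by
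Theorem~\ref{thm-char-intro}.

Suppose that some pair $(\theta,\mu)$ has walk dimension $p$. By quasisymmetry, $\mu$ is
doubling also on $(X,d)$. Let $J\subset X$ be a diagonal of the square. Every small ball
centred on $J$ contains a ball of comparable radius which is disjoint from $J$. So $J$
has no density points, and $\mu(J)=0$ by the Lebesgue differentiation theorem.

Divide $J$ into $N$ arcs of equal length $r$ by consecutive points $x_0,\dots,x_N$. For
$0\le i<N$, let $B_i$ be the $\theta$-ball with centre $x_i$ and radius
$t_i=\frac12\theta(x_i,x_{i+1})$. The function in \eqref{eq-cap} for $B_i$ equals $1$ at
$x_i$ and $0$ at $x_{i+1}$. Thus \eqref{eq-tree} shows that
$\mu(B_i)\gtrsim r^{1-p}t_i^p$. By quasisymmetry, $B_i\subset B(x_i,Cr)$, and the latter
balls have bounded overlap. Hence, by H\"older's inequality and the triangle inequality,
\[
 \mu(\{y:d(y,J)<Cr\})\gtrsim r^{1-p}\sum_{i=0}^{N-1}t_i^p
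 \ge(Nr)^{1-p}\biggl(\frac{\theta(x_0,x_N)}2\biggr)^p.
\]
The right-hand side is positive and independent of $N$. Letting $N\to\infty$ gives
$\mu(J)>0$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} {\sc Barlow, M. T.} and {\sc Murugan, M.},
Stability of the elliptic Harnack inequality,
\emph{Ann. of Math.} {\bf 187} (2018), 777--823.

\bibitem{BC} {\sc Baudoin, F.} and {\sc Chen, L.},
Sobolev spaces and Poincar\'e inequalities on the Vicsek fractal,
\emph{Ann. Fenn. Math.} {\bf 48} (2023), 3--26.

\bibitem{CP} {\sc Carrasco Piaggio, M.},
On the conformal gauge of a compact metric space,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 46} (2013), 495--548.

\bibitem{Chen} {\sc Chen, A.},
Walk dimension and vanishing curve modulus in metric measure spaces,
\emph{Preprint}, 2026, arXiv:2606.27869.

\bibitem{EB} {\sc Eriksson-Bique, S.},
On the resistance conjecture,
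\emph{Preprint}, 2026, arXiv:2602.05477.

\bibitem{Hei} {\sc Heinonen, J.},
\emph{Lectures on Analysis on Metric Spaces}, Springer, New York, 2001.

\bibitem{KM} {\sc Kajino, N.} and {\sc Murugan, M.},
On the conformal walk dimension: quasisymmetric uniformization for symmetric
diffusions, \emph{Invent. Math.} {\bf 231} (2023), 263--405.

\bibitem{KL} {\sc Keith, S.} and {\sc Laakso, T.},
Conformal Assouad dimension and modulus,
\emph{Geom. Funct. Anal.} {\bf 14} (2004), 1278--1321.

\bibitem{Kig08} {\sc Kigami, J.},
Measurable Riemannian geometry on the Sierpinski gasket: the Kusuoka measure and the
Gaussian heat kernel estimate, \emph{Math. Ann.} {\bf 340} (2008), 781--804.

\bibitem{Kig23} {\sc Kigami, J.},
\emph{Conductive Homogeneity of Compact Metric Spaces and Construction of $p$-Energy},
Mem. Eur. Math. Soc. {\bf 5}, EMS Press, Berlin, 2023.

\bibitem{Mur} {\sc Murugan, M.},
On the length of chains in a metric space,
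\emph{J. Funct. Anal.} {\bf 279} (2020), 108627.

\bibitem{MS} {\sc Murugan, M.} and {\sc Shimizu, R.},
First-order Sobolev spaces, self-similar energies and energy measures on the
Sierpi\'nski carpet, \emph{Comm. Pure Appl. Math.} {\bf 78} (2025), 1523--1608.

\bibitem{Shi} {\sc Shimizu, R.},
Construction of $p$-energy and associated energy measures on Sierpi\'nski carpets,
\emph{Trans. Amer. Math. Soc.} {\bf 377} (2024), 951--1032.

\bibitem{VK} {\sc Vol'berg, A. L.} and {\sc Konyagin, S. V.},
On measures with the doubling condition,
\emph{Math. USSR-Izv.} {\bf 30} (1988), 629--638.

\bibitem{Yang} {\sc Yang, M.},
On the dichotomy of $p$-walk dimensions on metric measure spaces II,
\emph{Preprint}, 2026, arXiv:2611.02422.

\end{thebibliography}

\end{document}
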